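\documentclass[12pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{cite}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{problem}[definition]{Problem}

\begin{document}

\title{\bf The $S_3$-symmetric tridiagonal algebra \\ and a sum of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V$ denote the standard module of a $Q$-polynomial distance-regular graph. A theorem of Terwilliger states that $V^{\otimes 3}$ is a module for an $S_3$-symmetric tridiagonal algebra. In this paper, we give a short proof that starts from the definition of the $Q$-polynomial property. Fixing two tensor factors leaves two relations to check on $V$. One comes from the triangle inequality. The other is obtained by multiplying its left-hand side by the transpose and summing over the base vertex. No eigenspaces in $V^{\otimes 3}$ and no triple-product relations are needed. We also give a short proof that the five parameters in the theorem exist.
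\end{abstract}

\section{Introduction}

Let $\Gamma$ denote a $Q$-polynomial distance-regular graph \cite{banIto, bcn, int}, with vertex set $X$ and standard module $V$. For $z \in X$, the adjacency map $A$ and the dual adjacency map $A^*(z)$ satisfy two equations called the tridiagonal relations \cite[Lemma~5.4]{tSub3}. These equations involve five scalars $\beta, \gamma, \gamma^*, \varrho, \varrho^*$. In \cite{S3}, Terwilliger used the same scalars to define an algebra $\mathbb T$ on six generators, called the $S_3$-symmetric tridiagonal algebra. His main theorem \cite[Theorem~5.4]{S3} gives an action of $\mathbb T$ on $V^{\otimes 3}$, in which the generators act by the node and edge actions discussed by Martin \cite{scaffold}.
\medskip

\noindent The only earlier proof of this theorem that we know of is in \cite[Sections~6--8]{S3}; the later papers \cite{morales, qOns} quote the result. That proof describes six families of primitive idempotents on $V^{\otimes 3}$, establishes twelve families of triple-product relations for them, and then checks the tridiagonal relations block by block. It relies on a cited theorem about entrywise products of eigenvectors \cite[Lemma~8.4]{S3}. The existence of the five scalars is also cited \cite[Lemma~5.1]{S3}.
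\medskip

\noindent Our proof runs as follows. We restrict to the subspaces $V \otimes y \otimes z$ $(y,z \in X)$, and this reduces the theorem to the tridiagonal relations for $A$ and $A^*(z)$. We prove these relations rather than quote them. One of them is checked by applying it to a vertex. Let $R_z$ denote the left-hand side of the other one, and let $E_j$ denote a primitive idempotent of $\Gamma$. We show that
\begin{align*}
\sum_{z \in X} (R_zE_j)(R_zE_j)^t = \vert X \vert^2 F_j (E_1 \circ E_j) F_j,
\end{align*}
where $F_j$ is a cubic polynomial in $A$ that annihilates $E_{j-1}, E_j, E_{j+1}$. The right-hand side is zero by the definition of the $Q$-polynomial property, so every $R_z$ is zero. Thus the idempotents on $V^{\otimes 3}$, the triple-product relations, and the theorem about entrywise products of eigenvectors all drop out. The theorem takes the five scalars as given, but we also prove that they exist. Altogether we assume only the basic facts about the Bose-Mesner algebra listed in Section 2.
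\medskip

\noindent Several ingredients come from earlier work. Evaluating the polynomial $f$ of Section 3 at pairs of eigenvalues is a standard device; see \cite{someAlg} and \cite[Section~8]{S3}. The idea of exploiting a vanishing Krein parameter through a sum of squares is due to Cameron, Goethals, and Seidel \cite{norton}, and it underlies \cite[Lemma~8.4]{S3}. Our shortcut is to apply this idea to the tridiagonal relation itself. The identity \eqref{eq:schur} that makes this possible is the familiar calculation behind the Schur product theorem \cite{schur}. The recurrences in Lemma \ref{lem:scalars} go back to Leonard \cite{leonard}. They are usually derived by writing $A^2A^*A-AA^*A^2$ as the commutator of $A^*$ with a polynomial in $A$, and then finding the degree of the polynomial; see \cite[Section~15]{int}. We instead obtain $\beta, \gamma, \varrho$ from a single column of $R_z$. The last two paragraphs of our existence proof follow the usual argument.
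\medskip

\noindent The paper has the following plan. In Section 2 we fix our notation for $\Gamma$. In Section 3 we recall the algebra $\mathbb T$. In Section 4 we state the theorem, and in Section 5 we prove it. In Section 6 we show that the five scalars exist. In Section 7 we pose a problem.

\section{Preliminaries}

In this section, we collect the definitions and basic facts that we need. They can be found in \cite{banIto, bcn, int}.
\medskip

\noindent Throughout the paper, $\Gamma$ is a distance-regular graph with vertex set $X$, distance function $\partial$, and diameter $D \geq 1$. We write $\Gamma_i(x)$ for the set of vertices at distance $i$ from $x$, and put $\Gamma(x)=\Gamma_1(x)$. The {\it standard module} $V$ is the complex vector space with basis $X$. We use this basis to identify linear maps on $V$ with matrices. The transpose is denoted by $t$, and the entrywise product by $\circ$. The {\it adjacency map} $A$ sends $x \mapsto \sum_{\xi \in \Gamma(x)} \xi$ for $x \in X$.
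\medskip

\noindent The {\it Bose-Mesner algebra} $M$ consists of the real matrices whose $(x,y)$-entry depends only on $\partial(x,y)$. It is closed under both the ordinary product and $\circ$. The map $A$ has $D+1$ distinct eigenvalues $\lbrace \theta_i \rbrace_{i=0}^D$, and the orthogonal projections $\lbrace E_i \rbrace_{i=0}^D$ onto its eigenspaces form a basis for $M$. These projections are called the {\it primitive idempotents}. They satisfy
\begin{align*}
E_i^t = E_i, \qquad E_iE_j = \delta_{i,j}E_i, \qquad AE_i = E_iA = \theta_i E_i, \qquad I = \sum_{i=0}^D E_i,
\end{align*}
and they are numbered so that every entry of $E_0$ is $\vert X \vert^{-1}$. Since $E_1 \circ E_j \in M$, we may write
\begin{align} \label{eq:krein}
E_1 \circ E_j = \vert X \vert^{-1} \sum_{i=0}^D q^i_{1,j} E_i \qquad \qquad (0 \leq j \leq D).
\end{align}
We assume that $\Gamma$ is {\it $Q$-polynomial} for the ordering $\lbrace E_i \rbrace_{i=0}^D$. That is, for $0 \leq i,j \leq D$,
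\begin{align} \label{eq:Q}
q^i_{1,j} = 0 \quad \mbox{if $\vert i-j \vert > 1$}, \qquad \qquad q^i_{1,j} \not= 0 \quad \mbox{if $\vert i-j \vert = 1$}.
\end{align}
The {\it dual eigenvalues} $\lbrace \theta^*_i \rbrace_{i=0}^D$ and the {\it dual adjacency maps} $A^*(z)$ are defined by
\begin{align} \label{eq:dual}
\theta^*_{\partial(x,z)} = \vert X \vert (E_1)_{x,z}, \qquad \quad A^*(z)\, x = \theta^*_{\partial(x,z)}\, x \qquad \quad (x,z \in X).
\end{align}

\section{The algebra $\mathbb T$}

In this section, we recall the algebra $\mathbb T$ and attach a polynomial to each tridiagonal relation. Let $\beta, \gamma, \gamma^*, \varrho, \varrho^*$ denote real numbers. With $\lbrack B,C \rbrack = BC-CB$, put
\begin{align*}
R(B,C) &= \lbrack B, B^2C - \beta BCB + CB^2 - \gamma(BC+CB) - \varrho C \rbrack, \\
P(\lambda,\mu) &= \lambda^2 - \beta \lambda \mu + \mu^2 - \gamma(\lambda+\mu), \\
f(\lambda,\mu) &= (\lambda - \mu)\bigl(P(\lambda,\mu) - \varrho\bigr).
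\end{align*}
Define $R^*, P^*, f^*$ in the same way, with $\gamma^*, \varrho^*$ in place of $\gamma, \varrho$.

\begin{definition} \label{def:T} \rm (See \cite[Definition~4.1]{S3}.)
The {\it $S_3$-symmetric tridiagonal algebra} $\mathbb T = \mathbb T(\beta, \gamma, \gamma^*, \varrho, \varrho^*)$ is the associative $\mathbb C$-algebra with $1$ that has generators $A_i, A^*_i$ $(1 \leq i \leq 3)$ and these defining relations, for all distinct $i,j \in \lbrace 1,2,3 \rbrace$:
\begin{enumerate}
\item[\rm (i)] $\lbrack A_i, A_j \rbrack = 0$ and $\lbrack A^*_i, A^*_j \rbrack = 0$;
\item[\rm (ii)] $\lbrack A_i, A^*_i \rbrack = 0$;
\item[\rm (iii)] $R(A_i, A^*_j) = 0$ and $R^*(A^*_j, A_i) = 0$.
\end{enumerate}
The equations in (iii) are the {\it tridiagonal relations}.
\end{definition}

\noindent Expanding the commutator, we get
\begin{align} \label{eq:expand}
R(B,C) = \lbrack B^3, C \rbrack - (\beta+1)(B^2CB - BCB^2) - \gamma \lbrack B^2, C \rbrack - \varrho \lbrack B, C \rbrack.
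\end{align}
So $R(B,C)$ is obtained from $f(\lambda,\mu)$ by replacing each monomial $\lambda^a \mu^b$ with $B^a C B^b$, and likewise for $R^*$ and $f^*$. Hence for linear maps $B, C$ and a vector $v$ such that $Bv = \mu v$,
\begin{align} \label{eq:eig}
R(B,C)\,v = f(B,\mu)\,Cv, \qquad \qquad R^*(B,C)\,v = f^*(B,\mu)\,Cv.
\end{align}

\section{The $\mathbb T$-module $V^{\otimes 3}$}

In this section, we state the theorem. We first describe the scalars that appear in it.

\begin{lemma} \label{lem:scalars} {\rm (See \cite[Lemma~5.4]{tSub3}, \cite[Lemma~5.1]{S3}.)}
The real numbers $\beta, \gamma, \gamma^*, \varrho, \varrho^*$ can be chosen so that:
\begin{enumerate}
\item[\rm (i)] $\displaystyle \beta+1 = \frac{\theta_{i-2}-\theta_{i+1}}{\theta_{i-1}-\theta_i} = \frac{\theta^*_{i-2}-\theta^*_{i+1}}{\theta^*_{i-1}-\theta^*_i}$ for $2 \leq i \leq D-1$;
\item[\rm (ii)] $\gamma = \theta_{i-1} - \beta \theta_i + \theta_{i+1}$ and $\gamma^* = \theta^*_{i-1} - \beta \theta^*_i + \theta^*_{i+1}$ for $1 \leq i \leq D-1$;
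\item[\rm (iii)] $\varrho = P(\theta_{i-1}, \theta_i)$ and $\varrho^* = P^*(\theta^*_{i-1}, \theta^*_i)$ for $1 \leq i \leq D$.
\end{enumerate}
\end{lemma}

\begin{theorem} \label{thm:main} {\rm (See \cite[Theorem~5.4]{S3}.)}
Let $\beta, \gamma, \gamma^*, \varrho, \varrho^*$ denote any real numbers that satisfy Lemma \ref{lem:scalars}{\rm (iii)}. Then $V^{\otimes 3} = V \otimes V \otimes V$ has a $\mathbb T(\beta, \gamma, \gamma^*, \varrho, \varrho^*)$-module structure such that for $x,y,z \in X$,
\begin{align*}
A_1(x \otimes y \otimes z) &= Ax \otimes y \otimes z, & A^*_1(x \otimes y \otimes z) &= \theta^*_{\partial(y,z)}\, x \otimes y \otimes z, \\
A_2(x \otimes y \otimes z) &= x \otimes Ay \otimes z, & A^*_2(x \otimes y \otimes z) &= \theta^*_{\partial(z,x)}\, x \otimes y \otimes z, \\
A_3(x \otimes y \otimes z) &= x \otimes y \otimes Az, & A^*_3(x \otimes y \otimes z) &= \theta^*_{\partial(x,y)}\, x \otimes y \otimes z.
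\end{align*}
\end{theorem}

\noindent We prove Theorem \ref{thm:main} in Section 5, and Lemma \ref{lem:scalars} in Section 6. Section 5 does not depend on Section 6.

\begin{remark} \rm For $D \leq 2$ the scalars in Lemma \ref{lem:scalars} are not unique. Theorem \ref{thm:main} covers every choice.
\end{remark}

\section{How $A$ and $A^*(z)$ are related}

In this section, we prove the tridiagonal relations on $V$ and deduce Theorem \ref{thm:main}. The scalars $\beta, \gamma, \gamma^*, \varrho, \varrho^*$ are real, and are subject only to the stated assumptions.

\begin{proposition} \label{prop:star}
Assume that $\varrho^* = P^*(\theta^*_{i-1}, \theta^*_i)$ for $1 \leq i \leq D$. Then $R^*(A^*(z), A) = 0$ for all $z \in X$.
\end{proposition}
\begin{proof}
Since $P^*$ is symmetric, we have $f^*(\theta^*_i, \theta^*_j) = 0$ whenever $\vert i-j \vert \leq 1$. By \eqref{eq:eig} and the triangle inequality, for $x \in X$,
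\begin{equation*}
R^*(A^*(z), A)\,x = \sum_{\xi \in \Gamma(x)} f^*\bigl(\theta^*_{\partial(\xi,z)}, \theta^*_{\partial(x,z)}\bigr)\, \xi = 0. \qedhere
\end{equation*}
\end{proof}

\begin{proposition} \label{prop:sos}
Assume that $\varrho = P(\theta_{i-1}, \theta_i)$ for $1 \leq i \leq D$. Then $R(A, A^*(z)) = 0$ for all $z \in X$.
\end{proposition}
\begin{proof}
Fix $j$ $(0 \leq j \leq D)$, and write $R_z = R(A, A^*(z))$ and $F_j = f(A, \theta_j)$. For $\vert i-j \vert \leq 1$ we have $F_jE_i = f(\theta_i, \theta_j)E_i = 0$. So $F_j(E_1 \circ E_j) = 0$ by \eqref{eq:krein}, \eqref{eq:Q}. By \eqref{eq:dual} and $E_1E_1^t = E_1$ we have $\sum_{z \in X} \theta^*_{\partial(x,z)} \theta^*_{\partial(y,z)} = \vert X \vert^2 (E_1)_{x,y}$ for $x,y \in X$. Multiplying by $(E_j)_{x,y}$, we get
\begin{align} \label{eq:schur}
\sum_{z \in X} A^*(z) E_j A^*(z) = \vert X \vert^2 E_1 \circ E_j.
\end{align}
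By \eqref{eq:eig} we have $R_zE_j = F_j A^*(z) E_j$. The three factors on the right are symmetric, so
\begin{align*}
\sum_{z \in X} (R_zE_j)(R_zE_j)^t = \sum_{z \in X} F_j A^*(z) E_j A^*(z) F_j = \vert X \vert^2 F_j (E_1 \circ E_j) F_j = 0.
\end{align*}
The trace of the left-hand side is the sum of the squares of all entries of the real matrices $R_zE_j$ $(z \in X)$. Therefore each $R_zE_j = 0$. Summing over $j$ gives $R_z = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We check that the six given maps satisfy the relations in Definition \ref{def:T}. The relations (i) hold because $A_1, A_2, A_3$ act on different tensor factors and $A^*_1, A^*_2, A^*_3$ are diagonal. A permutation of the tensor factors permutes the subscripts of the six maps accordingly, so in (ii), (iii) we may take $i=1$ and $j=2$. The space $V^{\otimes 3}$ is the direct sum of the subspaces $V \otimes y \otimes z$ $(y,z \in X)$. Such a subspace is a copy of $V$ on which $A_1$, $A^*_1$, $A^*_2$ act as
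\begin{align*}
A, \qquad \qquad \theta^*_{\partial(y,z)} I, \qquad \qquad A^*(z),
\end{align*}
respectively. Now (ii) is clear, and (iii) holds by Propositions \ref{prop:star}, \ref{prop:sos}.
\end{proof}

\section{The scalars $\beta, \gamma, \gamma^*, \varrho, \varrho^*$}

In this section, we prove Lemma \ref{lem:scalars}. We begin with two standard observations.
\medskip

\noindent First, the dual eigenvalues are distinct. Indeed, by \eqref{eq:krein}--\eqref{eq:dual} and induction on $j$, the entry $(E_j)_{x,y}$ is a polynomial in $\theta^*_{\partial(x,y)}$. So the $(x,y)$-entry of any given matrix in $M$ is determined by $\theta^*_{\partial(x,y)}$. This applies to the matrix with $(x,y)$-entry $\partial(x,y)$.
\medskip

\noindent Second, fix $z \in X$ and write $A^* = A^*(z)$. For $n \geq 0$ let $U_n$ denote the real span of the vectors $\sum_{x \in \Gamma_h(z)} x$ $(0 \leq h \leq n)$, and put $U_{-1} = 0$. We have $A^*U_n \subseteq U_n$, and $AU_n \subseteq U_{n+1}$ by distance-regularity. For $n > D$ we have $U_n = U_{n-1}$. For $0 \leq n \leq D$ the quotient $U_n/U_{n-1}$ has dimension one, and $A^*$ acts on it as $\theta^*_n$. The image of $A^nz$ in this quotient is nonzero, because a vertex in $\Gamma_n(z)$ is joined to $z$ by a walk of length $n$. For integers $a,b \geq 0$ with $a+b \leq D$ we have $(A^* - \theta^*_bI)A^bz \in U_{b-1}$, so
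\begin{align} \label{eq:lead}
A^a A^* A^b z \equiv \theta^*_b A^{a+b} z \pmod{U_{a+b-1}}.
\end{align}

\begin{proof}[Proof of Lemma \ref{lem:scalars}]
We first choose $\beta, \gamma, \varrho$ so that $R(A,A^*)z = 0$. Consider the vectors
\begin{align*}
w_1 = \lbrack A, A^* \rbrack z, \qquad w_2 = \lbrack A^2, A^* \rbrack z, \qquad w_3 = (A^2A^*A - AA^*A^2)z.
\end{align*}
We have $w_n \in U_n$ for $n=1,2,3$. If $n \leq D$, then by \eqref{eq:lead} the vector $w_n$ is congruent modulo $U_{n-1}$ to a nonzero multiple of $A^nz$; the respective coefficients are $\theta^*_0 - \theta^*_1$, $\theta^*_0 - \theta^*_2$, $\theta^*_1 - \theta^*_2$. Therefore $z, w_1, w_2, w_3$ span $U_3$, and there exist real numbers $\alpha, \beta, \gamma, \varrho$ such that
\begin{align*}
\lbrack A^3, A^* \rbrack z = (\beta+1) w_3 + \gamma w_2 + \varrho w_1 + \alpha z.
\end{align*}
By \eqref{eq:expand}, this says that $R(A,A^*)z = \alpha z$. Also by \eqref{eq:expand} the matrix $R(A,A^*)$ is skew-symmetric, so its diagonal entry $\alpha$ is zero.

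Next we show that $\varrho = P(\theta_{i-1}, \theta_i)$ for $1 \leq i \leq D$. By \eqref{eq:dual} we have $A^*E_jz = \vert X \vert (E_1 \circ E_j)z$. Using \eqref{eq:eig} and then \eqref{eq:krein}, for $0 \leq i \leq D$ we obtain
\begin{align*}
0 = E_i R(A,A^*) z = \sum_{j=0}^D f(\theta_i, \theta_j) E_i A^* E_j z = \sum_{j=0}^D f(\theta_i, \theta_j)\, q^i_{1,j}\, E_i z.
\end{align*}
Here $E_iz \not= 0$, since $(E_i)_{z,z} = \vert X \vert^{-1} {\rm tr}(E_i) > 0$. The polynomial $f$ is antisymmetric, so by \eqref{eq:Q} these equations give $f(\theta_0, \theta_1) = 0$ and
\begin{align*}
q^i_{1,i+1} f(\theta_i, \theta_{i+1}) = q^i_{1,i-1} f(\theta_{i-1}, \theta_i) \qquad \qquad (1 \leq i \leq D-1).
\end{align*}
By \eqref{eq:Q} and induction, $f(\theta_{i-1}, \theta_i) = 0$ for $1 \leq i \leq D$. Dividing by $\theta_{i-1} - \theta_i$, we get $\varrho = P(\theta_{i-1}, \theta_i)$.

Proposition \ref{prop:sos} now gives $R(A,A^*) = 0$. For $2 \leq i \leq D-1$, apply this equation to $A^{i-2}z$ and reduce modulo $U_i$. By \eqref{eq:expand}, \eqref{eq:lead} and $A^{i+1}z \not\in U_i$,
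\begin{align*}
\theta^*_{i-2} - \theta^*_{i+1} - (\beta+1)(\theta^*_{i-1} - \theta^*_i) = 0.
\end{align*}

So far we have (iii) for the eigenvalues and (i) for the dual eigenvalues. Put $g_i = \theta_{i-1} - \beta\theta_i + \theta_{i+1}$ for $1 \leq i \leq D-1$. The following identities hold, as do their starred versions for any value of $\gamma^*$:
\begin{align*}
g_{i-1} - g_i &= \theta_{i-2} - \theta_{i+1} - (\beta+1)(\theta_{i-1} - \theta_i) && (2 \leq i \leq D-1), \\
P(\theta_{i-1}, \theta_i) - P(\theta_i, \theta_{i+1}) &= (\theta_{i-1} - \theta_{i+1})(g_i - \gamma) && (1 \leq i \leq D-1).
\end{align*}
For the eigenvalues, the second identity gives (ii), and then the first gives (i). For the dual eigenvalues, the first identity shows that $g^*_i$ is independent of $i$. Let $\gamma^*$ denote the common value, taking $\gamma^* = 0$ if $D = 1$. The second identity then shows that $P^*(\theta^*_{i-1}, \theta^*_i)$ is independent of $i$ for $1 \leq i \leq D$. Let $\varrho^*$ denote this common value. Now (i)--(iii) all hold.
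\end{proof}

\section{A direction for future research}

In this section, we comment on higher tensor powers. Let $n \geq 3$. For $1 \leq r \leq n$, let $A_r$ act on $V^{\otimes n}$ as $A$ on factor $r$. For $1 \leq s < u \leq n$, let $A^*_{s,u}$ multiply each basis vector $x_1 \otimes \cdots \otimes x_n$ by $\theta^*_{\partial(x_s,x_u)}$. Fix a vertex in every factor except factor $r$, as in the proof of Theorem \ref{thm:main}. One finds that $A_r, A^*_{s,u}$ satisfy the tridiagonal relations if $r \in \lbrace s,u \rbrace$, and commute otherwise.

\begin{problem} \rm
For $n \geq 4$, describe the smallest subspace of $V^{\otimes n}$ that is invariant under the above maps and contains the sum of all the basis vectors. For $n=3$ this subspace is the fundamental module of \cite[Section~9]{S3}.
\end{problem}

\end{document}
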